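\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sind}{s-ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\FS}{\mathcal{FS}}

\title{A short proof of the family index theorem\\ for periodic Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\footnotetext[1]{{\bf Mathematics Subject Classification: Primary 58J20; Secondary 19K56, 47A53}}
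\footnotetext[2]{Keywords: periodic Hamiltonian systems, index bundle, monodromy, Green's formula}

\begin{abstract}
Waterstraat's index theorem states that three classes in relative odd $K$-theory, attached to a family of linear periodic Hamiltonian systems, coincide. We give a short and self-contained proof. Both equalities come from one elementary comparison theorem for the index bundle. It is applied to two commutative squares, which express the weak form of the equation and Green's formula.
\end{abstract}

\section{Introduction}
Throughout this paper, $X$ is a compact topological space with a closed subspace $Y$, and
\[
S^1=\R/2\pi\Z,\qquad J=\begin{pmatrix}0&-I_n\\ I_n&0\end{pmatrix}.
\]
Our subject is the family of boundary value problems
\begin{equation}\label{equation}
\left\{
\begin{aligned}
Ju'(t)+S_\lambda(t)u(t)&=0,\quad t\in[0,2\pi],\\
u(0)&=u(2\pi),
\end{aligned}
\right.
\end{equation}
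where $\lambda\in X$ and $S:X\times S^1\to M(2n,\R)$ is a continuous map whose values are symmetric matrices. Such a family arises when a nonlinear system $Ju'+\nabla_u\mathcal{H}(\lambda,t,u)=0$ is linearised at a trivial solution $u\equiv0$, in which case $S_\lambda(t)=D_u\nabla_u\mathcal{H}(\lambda,t,0)$.

One can describe \eqref{equation} by the Hessians $L_\lambda$ of the action functional on $H^{1/2}$, by the differential operators $\cA_\lambda:H^1\to L^2$, or by monodromy matrices. If the problem is nondegenerate over $Y$, these descriptions lead to three elements of $K^{-1}(X,Y)$: the \emph{generalised Morse index}, the \emph{spectral index} and the \emph{monodromy index}. Waterstraat introduced them in \cite{Wat} and proved that they are equal.

For an interval relative to its endpoints, the first two classes are spectral flows. These had been related to the Conley--Zehnder index by Fitzpatrick, Pejsachowicz and Recht \cite{FPR} and by Salamon and Zehnder \cite{SZ}, respectively. Neighbouring results include the $K$-theoretic treatment of the semi-Riemannian Morse index theorem in \cite{WatMorse}, the degree formula of Portaluri and Wu for paths of Morse--Sturm systems \cite{PW}, and the index theorem of Skiba, Strzelecki and Waterstraat for first-order systems on the real line \cite{SSW}. For the periodic problem over a general pair $(X,Y)$, the only earlier proof that we know is the one in \cite[\S\S 6.1--6.2]{Wat}.

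That proof treats the two equalities by different methods. The first rests on an abstract index theorem, which needs a specially chosen finite dimensional reduction and two extra hypotheses, one of them the regularity of weak solutions. For the second, the operators are transformed into $J\frac{d}{dt}$ on a Hilbert bundle of varying boundary conditions, by means of the logarithmic property of the index bundle. A finite dimensional reduction is then computed explicitly and deformed into the required matrix family.

Here both equalities are derived from one observation, Theorem \ref{comparison}. Two Fredholm families of index $0$ have the same index bundle if they are linked by a commutative square in which the map between the domains is injective on the kernel and the map between the targets has dense range. As the first map need not be injective, the second family may consist of matrices, and a single integration by parts provides such a square from the differential operators to precisely the matrices in the monodromy index. As density suffices for the second map, no regularity theory is needed to pass from $H^1$ to $H^{1/2}$. We never compute a finite dimensional reduction of the differential operators, and we use neither infinite dimensional bundles nor the logarithmic property.

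Several ingredients are borrowed. The square and the linear homotopy in Part I of our proof are those of \cite[\S 6.1]{Wat}, where a count of ranks is used as well. Stabilising a Fredholm family by maps that depend on the parameter goes back to Atiyah and Singer \cite{AS}. Theorem \ref{comparison} is an elementary form of the principle that quasi-isomorphic complexes define the same $K$-theory class (cf.\ Segal \cite{Segal}). The reduction of a boundary value problem to its characteristic matrix is also classical (cf.\ \cite{CL,Kaashoek}). Our contribution is the arrangement in which one short argument yields the whole theorem. No result of these references is assumed below.

In the second section we construct the index bundle and formulate the comparison theorem. The third section contains the definitions of the three indices and the statement of the index theorem. Both theorems are proved in the fourth section, and an appendix fixes our conventions on $K$-theory.

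\section{On the index bundle}\label{section:bundle}
All Hilbert spaces are complex and may be finite dimensional, and scalar products are linear in the first argument. We write $\cL(F_0,F_1)$ for the bounded operators with the norm topology, $\Phi_0(F_0,F_1)$ for the subset of Fredholm operators of index $0$, and $\Theta(V)$ for the product bundle with fibre $V$.

\subsection{The index bundle for Fredholm families}
Let $Z$ be locally compact, $Z_0\subset Z$ closed, and $T:Z\to\Phi_0(F_0,F_1)$ continuous. The \emph{support} $\supp T$ is the closed set of those $z$ for which $T_z$ is not invertible. We call $T$ a \emph{Fredholm family on $(Z,Z_0)$} if its support is compact and disjoint from $Z_0$.

A \emph{stabilisation} of $T$ is a continuous map $\phi:Z\to\cL(V,F_1)$, where $\dim V<\infty$, such that
\begin{equation}\label{stab}
\im T_z+\im\phi_z=F_1,\quad z\in Z.
\end{equation}
The operators $G_z:F_0\oplus V\to F_1$, $G_z(u,v)=T_zu-\phi_zv$, are then surjective and of index $\dim V$. Their kernels
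\[
N(T,\phi)_z=\{(u,v)\in F_0\oplus V:\ T_zu=\phi_zv\}
\]
are the images of the continuous family of projections $I-G_z^*(G_zG_z^*)^{-1}G_z$. They therefore form a vector bundle $N(T,\phi)$ of rank $\dim V$. We set
\[
\xi(T,\phi)=\{N(T,\phi),\Theta(V),p\},\qquad p(u,v)=v.
\]
Since $\ker p_z=\ker T_z\oplus 0$, this triple has the same support as $T$.

\begin{defi}
The \emph{index bundle} of a Fredholm family $T$ on $(Z,Z_0)$ is the class $\ind T\in K(Z,Z_0)$ of $\xi(T,\phi)$, where $\phi$ is any stabilisation of $T$.
\end{defi}

If $\phi$ is the inclusion of a fixed subspace $V\subset F_1$, then $(u,v)\mapsto u$ identifies $N(T,\phi)_z$ with $T_z^{-1}(V)$ and $p_z$ with the restriction of $T_z$. This is the definition used in \cite[\S 2.1]{Wat}. When $F_1$ is finite dimensional we may take $V=F_1$, which gives
\begin{equation}\label{finite}
\ind T=[\Theta(F_0),\Theta(F_1),T].
\end{equation}
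The following facts are standard, and we prove them for completeness.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[i)] If $\supp T$ is compact, then $T$ is stabilised by the inclusion of a fixed finite dimensional subspace.
\item[ii)] The class $\ind T$ is independent of the stabilisation.
\item[iii)] If $h$ is a Fredholm family on $(Z\times[0,1],Z_0\times[0,1])$, then its restrictions $h^0$, $h^1$ to the two ends satisfy $\ind h^0=\ind h^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) The inclusion of $(\im T_w)^\perp$ satisfies \eqref{stab} at $z=w$, and hence near $w$, because surjectivity is an open condition. Cover $\supp T$ by finitely many such neighbourhoods and take the sum of the corresponding subspaces.

ii) Let $\phi$ and $\phi'$ be stabilisations defined on $V$ and $V'$. For each $\tau\in[0,1]$, the map $\phi^\tau(v,v')=(1-\tau)\phi v+\tau\phi'v'$ on $V\oplus V'$ is a stabilisation, so $\xi(T,\phi^0)$ and $\xi(T,\phi^1)$ are homotopic. But $\xi(T,\phi^0)$ is the sum of $\xi(T,\phi)$ and the trivial triple $\{\Theta(V'),\Theta(V'),\id\}$, and likewise $\xi(T,\phi^1)$ is the sum of $\xi(T,\phi')$ and a trivial triple.

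iii) If $\phi$ stabilises $h$, then $\xi(h,\phi)$ is a homotopy between representatives of $\ind h^0$ and $\ind h^1$.
\end{proof}

\subsection{The index bundle for selfadjoint families}
Let $W\subset H$ be a continuous and dense inclusion of Hilbert spaces, possibly with $W=H$. By $\FS(W,H)\subset\cL(W,H)$ we mean the set of Fredholm operators that are selfadjoint in $H$ with domain $W$. For a continuous map $D:X\to\FS(W,H)$ we put
\[
\overline{D}_zu=D_\lambda u+is\,u,\qquad z=(\lambda,s)\in X\times\R.
\]
By selfadjointness, $D_\lambda$ has index $0$ and $\overline{D}_z$ is invertible for $s\neq0$. Thus $\overline{D}$ takes values in $\Phi_0(W,H)$, and its support is a compact subset of $X\times\{0\}$. If $D_\lambda$ is invertible for all $\lambda\in Y$, we define, as in \cite[\S 2.2]{Wat},
\[
\sind D=\ind\overline{D}\in K(X\times\R,Y\times\R)=K^{-1}(X,Y).
\]

\subsection{A comparison theorem}
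The next result is our only tool beyond Lemma \ref{basic}. Its proof is given in Section \ref{proof:comparison}.

\begin{theorem}\label{comparison}
Let $T:Z\to\Phi_0(F_0,F_1)$ and $T':Z\to\Phi_0(F_0',F_1')$ be continuous, and let $\supp T$ be compact. Suppose that there are continuous maps $\alpha:Z\to\cL(F_0,F_0')$ and $\beta:Z\to\cL(F_1,F_1')$ such that, for every $z\in Z$,
\begin{enumerate}
\item[a)] $T'_z\alpha_z=\beta_zT_z$,
\item[b)] $\alpha_z$ is injective on $\ker T_z$,
\item[c)] $\beta_z$ has dense range.
\end{enumerate}
Then $\supp T'=\supp T$. If this set is disjoint from $Z_0$, then $\ind T'=\ind T\in K(Z,Z_0)$.
\end{theorem}

\section{The index theorem for Hamiltonian systems}\label{section:theorem}
We now recall the indices of \cite[\S 3]{Wat}. They depend on the Hamiltonian $\mathcal{H}$ only through $S$, so the growth conditions imposed on $\mathcal{H}$ in that paper play no role here. We work from the start with the complexified spaces
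\[
W=H^1(S^1,\C^{2n})\subset E=H^{1/2}(S^1,\C^{2n})\subset H=L^2(S^1,\C^{2n}),
\]
where both inclusions are compact and dense. For $u=\sum_{k\in\Z}u_ke^{ikt}$ and $v=\sum_{k\in\Z}v_ke^{ikt}$, the scalar products of $H$ and $E$ are
\[
\langle u,v\rangle_H=2\pi\sum_{k\in\Z}\langle u_k,v_k\rangle,\qquad
\langle u,v\rangle_E=2\pi\sum_{k\in\Z}\max\{1,|k|\}\,\langle u_k,v_k\rangle.
\]
Let $R:H\to E$ be the adjoint of the inclusion $E\hookrightarrow H$, so that
\begin{equation}\label{R}
\langle Ru,v\rangle_E=\langle u,v\rangle_H,\quad u\in H,\ v\in E.
\end{equation}
As the adjoint of a compact injective operator, $R$ is compact and has dense range. Note also that $\lambda\mapsto S_\lambda$ is continuous in the supremum norm, because $S^1$ is compact.

The matrix $iJ$ is Hermitian and its square is the identity. Hence
\[
Qu=\sum_{k\neq0}\sgn(k)\,iJu_ke^{ikt}
\]
is a bounded selfadjoint Fredholm operator on $E$. It satisfies $\langle Qu,v\rangle_E=\langle Ju',v\rangle_H$ for $u\in W$ and $v\in E$, and it is the complexification of the operator $P_+-P_-$ of \cite{Wat}. The complexified Hessians of the action functional are given by
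\[
\langle L_\lambda u,v\rangle_E=\langle Qu,v\rangle_E+\langle S_\lambda u,v\rangle_H,\quad u,v\in E.
\]
In other words, $L_\lambda u=Qu+RS_\lambda u$. Since $R$ is compact, $L$ is a continuous family in $\FS(E,E)$. The family \eqref{equation} is called \emph{admissible} if $L_\lambda$ is invertible for every $\lambda\in Y$.

Next, let
\[
\cA_\lambda:W\to H,\qquad \cA_\lambda u=Ju'+S_\lambda u.
\]
The operator $J\frac{d}{dt}$ multiplies $u_k$ by the Hermitian matrix $ikJ$, whose eigenvalues are $\pm k$, and so it lies in $\FS(W,H)$. Multiplication by $S_\lambda$ is bounded and selfadjoint on $H$, and compact from $W$ to $H$. Therefore $\cA$ is a continuous family in $\FS(W,H)$. The definitions give the weak form of the equation,
\begin{equation}\label{weak}
L_\lambda u=R\cA_\lambda u,\quad u\in W.
\end{equation}

Lastly, for $z=(\lambda,s)\in X\times\R$, let $\Psi_z:[0,2\pi]\to\GL(2n,\C)$ solve
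\begin{equation}\label{ode}
J\Psi_z'(t)+(S_\lambda(t)+is\,I_{2n})\Psi_z(t)=0,\qquad \Psi_z(0)=I_{2n}.
\end{equation}
The map $z\mapsto\Psi_z$ is continuous in the supremum norm, by the continuous dependence of solutions on the coefficients. We put
\[
\Lambda(z)=(I_{2n}-\Psi_z(2\pi))^T,
\]
where the transpose is taken without complex conjugation.

\begin{defi}
The \emph{generalised Morse index}, the \emph{spectral index} and the \emph{monodromy index} of an admissible family \eqref{equation} are
\[
\mu_{Morse}=\sind L,\qquad \mu_{spec}=\sind\cA,\qquad
\mu_{mon}=[\Theta(\C^{2n}),\Theta(\C^{2n}),\Lambda].
\]
\end{defi}

The first class is defined by admissibility. That the other two are defined is part of the following statement, which is the main theorem of \cite{Wat}.

\begin{theorem}[Waterstraat]\label{main}
The families $\overline{L}$, $\overline{\cA}$ and $\Lambda$ have the same support. If \eqref{equation} is admissible, then the three indices are defined and
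\[
\mu_{Morse}=\mu_{spec}=\mu_{mon}\in K^{-1}(X,Y).
\]
\end{theorem}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{comparison}}\label{proof:comparison}
Choose a stabilisation $\phi:Z\to\cL(V,F_1)$ of $T$. By a) and \eqref{stab},
\[
\im T'_z+\im(\beta_z\phi_z)\supset\beta_z(\im T_z+\im\phi_z)=\im\beta_z.
\]
The space on the left is dense by c). It is also closed, being the sum of a closed and a finite dimensional subspace. Hence it equals $F_1'$, and $\beta\phi$ is a stabilisation of $T'$. By a), we have a bundle morphism
\[
N(T,\phi)\to N(T',\beta\phi),\qquad (u,v)\mapsto(\alpha_zu,v).
\]
If $(u,v)$ is mapped to $0$, then $v=0$, so $u\in\ker T_z$, and b) gives $u=0$. Both bundles have rank $\dim V$, so the morphism is an isomorphism. It commutes with the projections to $V$. The triples $\xi(T,\phi)$ and $\xi(T',\beta\phi)$ are therefore isomorphic, which proves both assertions.\qed

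\subsection{Proof of Theorem \ref{main}}
We apply Theorem \ref{comparison}, with $(Z,Z_0)=(X\times\R,Y\times\R)$ and $T=\overline{\cA}$, to each square of the diagram
\[
\xymatrix@C=4em{
E\ar[d]_{L_\lambda+isR} & W\ar[l]_{\iota}\ar[r]^{\alpha}\ar[d]^{\overline{\cA}_z} & \C^{2n}\ar[d]^{\Lambda(z)}\\
E & H\ar[l]_{R}\ar[r]^{\beta_z} & \C^{2n}.
}
\]
Here $\iota$ is the inclusion, and $\alpha$ and $\beta_z$ are defined in Part II. The statements about supports hold in general, and for the statements about indices we assume admissibility.

\subsubsection*{Part I: $\mu_{Morse}=\mu_{spec}$}
For $\tau\in[0,1]$, consider the operators on $E$
\[
h^\tau_z=L_\lambda+is\big(\tau I_E+(1-\tau)R|_E\big).
\]
Each is a compact perturbation of $\overline{L}_{(\lambda,\tau s)}$ and so is Fredholm of index $0$. By \eqref{R},
\[
\operatorname{Im}\langle h^\tau_zu,u\rangle_E=s\big(\tau\|u\|_E^2+(1-\tau)\|u\|_H^2\big).
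\]
Thus $h^\tau_z$ is injective, and hence invertible, when $s\neq0$. When $s=0$ it equals $L_\lambda$. Consequently, $\supp h^\tau=\supp\overline{L}$ for all $\tau$. Since $h^1=\overline{L}$, Lemma \ref{basic} iii) gives $\ind h^0=\mu_{Morse}$.

By \eqref{weak} we have $h^0_z\iota=R\overline{\cA}_z$. As $\iota$ is injective and $R$ has dense range, Theorem \ref{comparison} shows that $\supp\overline{\cA}=\supp h^0=\supp\overline{L}$ and $\mu_{spec}=\ind h^0=\mu_{Morse}$.

\subsubsection*{Part II: $\mu_{spec}=\mu_{mon}$}
Define $\alpha:W\to\C^{2n}$ and $\beta_z:H\to\C^{2n}$ by
\[
\alpha u=-Ju(0),\qquad \beta_zf=\int_0^{2\pi}\Psi_z(t)^Tf(t)\,dt.
\]
These operators are bounded, and $\beta_z$ is norm continuous in $z$. Since $J^T=-J$ and $S_\lambda^T=S_\lambda$, the transpose of \eqref{ode} reads $(\Psi_z^T)'J=\Psi_z^T(S_\lambda+is\,I_{2n})$. The product rule now gives
\begin{equation}\label{green}
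(\Psi_z^TJu)'=\Psi_z^T\,\overline{\cA}_zu,\quad u\in W.
\end{equation}
We check the three hypotheses of Theorem \ref{comparison} for $T'=\Lambda$.
\begin{enumerate}
\item[a)] Integrating \eqref{green} and using $u(2\pi)=u(0)$, we obtain Green's formula
\[
\beta_z\overline{\cA}_zu=(\Psi_z(2\pi)^T-I_{2n})Ju(0)=\Lambda(z)\alpha u.
\]
\item[b)] If $\overline{\cA}_zu=0$, then $\Psi_z^TJu$ is constant by \eqref{green}. If also $\alpha u=0$, this constant is $0$, and so $u=0$.
\item[c)] Every $c\in\C^{2n}$ is the image under $\beta_z$ of the function $\frac{1}{2\pi}(\Psi_z^T)^{-1}c$.
\end{enumerate}
Hence $\supp\Lambda=\supp\overline{\cA}$ and $\mu_{spec}=\ind\Lambda$. By \eqref{finite}, the last class is $\mu_{mon}$.\qed

\begin{rem}
Part I does not use the particular form of the operators. Let $W\subset E\subset H$ be Hilbert spaces such that the first inclusion is continuous, the second is compact, and $W$ is dense in $H$. Let $D:X\to\FS(W,H)$ and $B:X\to\FS(E,E)$ be continuous, with
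\[
\langle B_\lambda u,v\rangle_E=\langle D_\lambda u,v\rangle_H,\quad u\in W,\ v\in E.
\]
Replacing $\cA$ by $D$ and $L$ by $B$, we find that $\sind D=\sind B$ whenever one of the two families is invertible on $Y$. This is the abstract index theorem of \cite[\S 2.2.2]{Wat}, without its hypotheses $W\subset\im R$ and $\ker(B_\lambda+isR|_E)\subset W$.
\end{rem}

\appendix
\section{$K$-theory}
We use the same model of $K$-theory as \cite[Appendix A]{Wat}. Let $Z$ be locally compact and $Z_0\subset Z$ closed. A \emph{triple} $\{E_0,E_1,a\}$ is a morphism $a:E_0\to E_1$ between complex vector bundles of finite rank over $Z$. Its support is the set of points where $a$ fails to be invertible. A \emph{triple on $(Z,Z_0)$} is one whose support is compact and disjoint from $Z_0$, and it is \emph{trivial} if the support is empty.

An isomorphism of triples is a pair of bundle isomorphisms that intertwines the two morphisms. Two triples are \emph{homotopic} if, up to isomorphism, they are the two ends of a triple on $(Z\times[0,1],Z_0\times[0,1])$. The group $K(Z,Z_0)$ consists of the classes $[E_0,E_1,a]$ of triples on $(Z,Z_0)$, where two triples are identified if they become homotopic after trivial triples are added to them. Addition is induced by the direct sum. By definition, $K^{-1}(X,Y)=K(X\times\R,Y\times\R)$. Nothing beyond these definitions has been used.

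\end{document}
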